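# The Resolution Limit of Spherical Harmonic Decomposition on a Cubic Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misner's method obtains spherical harmonic amplitudes at radius $R$ from data on a cubic grid of spacing $k$ by a least squares fit in a thin shell. We determine how many harmonics it can resolve. With radial polynomials of degree $N$ and a shell $T$ grid spacings thick, the fit is uniformly stable up to degree $(\sigma_*+o(1))\pi R/k$ and no further. Here $\sigma_*^2$ steps through $1/2,\ 5/6,\ 8/9,\ 1$ as $T/(N+1)$ passes $1,\ \sqrt2,\ \sqrt{8/3},\ \sqrt3$. For $T\le N+1$, which includes the usual choice of parameters, the limit is only of order $\sqrt{R/k}$. Stability also yields convergence of order $k^{N+1}$, for any $N$, with the original weights.

## 1. Introduction

Codes that match a Cartesian evolution to a perturbative exterior [1] need the amplitudes
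$$
\Phi_{lm}(R)=\oint \bar Y_l^m(\omega)\,\Phi(R\omega)\,d\omega \tag{1}
$$
of a field known only on a grid. Misner [2] computes them by fitting harmonics of degree $l\le L$, multiplied by $N+1$ radial functions, to the grid values with $|r-R|<\Delta+k/2$. The fit requires the inverse of a Gram matrix $G$.

Fiske [3] analyzed the radial truncation error and recommended $N=2$, $\Delta=3k/4$. He concluded that accuracy beyond second order would need better volume weights. Rupright [4] treated the method as a local regression, proposed other weights, and reported fourth order behavior for $N=2$. These analyses rest on continuum expansions and numerical tests. They bound neither $G^{-1}$ nor the contamination by harmonics above $L$.

General sampling theory does not settle the matter. Marzo and Pridhnani [5] prove stability for separated points on the unit sphere with mesh norm below $\pi/(2L)$. This does not cover a radial fit. Even for $N=0$ it cannot give more than $L\sim\pi R/(\sqrt2\,k)$, because near a coordinate axis the projected grid points approach a square lattice.

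We find the exact limit. Put
$$
\rho=R/k,\qquad T=2\Delta/k+1,\qquad \tau=T/(N+1),
$$
so that $Tk$ is the thickness of the shell of points used. For $\tau>1$ define
$$
\sigma_*(\tau)=\begin{cases}
\sqrt{1/2}, & 1<\tau\le\sqrt2,\\
\sqrt{5/6}, & \sqrt2<\tau\le\sqrt{8/3},\\
\sqrt{8/9}, & \sqrt{8/3}<\tau\le\sqrt3,\\
1, & \tau>\sqrt3.
\end{cases}\tag{2}
$$
The condition number of $G$ stays bounded for $L\le\sigma\pi\rho$ if $\sigma<\sigma_*$, and it diverges for $L\ge\sigma\pi\rho$ if $\sigma>\sigma_*$. Thus a shell of fixed thickness reaches any fraction of the Nyquist degree $\pi R/k$. For $\tau\le1$ the limit falls to order $\sqrt\rho$.

The reason is that a small patch of the shell looks like a flat slab of arbitrary orientation. Poisson summation converts sampling in the slab into interpolation on the points of the reciprocal lattice that lie in a thin cylinder. The steps in (2) occur where such a cylinder first captures a denser set of points.

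Two ideas are borrowed. The slab–cylinder duality is that of Matei and Meyer for quasicrystals [6]. The passage to a flat limit is Beurling's method of weak limits, adapted to the sphere in [5]. What has to be added is the radial fit, the treatment of all orientations including the rational ones, the exact solution of the cylinder problem, and matching counterexamples on the sphere.

## 2. Continuum Theory

Until Section 3.6 we take $k=1$, and we write $x=r\omega$ and $t=r-\rho$. Let $\Pi_L$ be the span of the harmonics of degree at most $L$. Let $V_{N,L}$ be the space of functions
$$
F(x)=\sum_{j=0}^N t^jf_j(\omega),\quad f_j\in\Pi_L,\qquad\text{with}\quad \|F\|^2=\rho^2\sum_j\|f_j\|_2^2 . \tag{3}
$$
Misner's basis consists of the functions $r^{-1}\sqrt{(2n+1)/2\Delta}\,P_n(t/\Delta)Y_l^m$ with $n\le N$ and $l\le L$. It spans the functions $(\rho/r)F$. In that basis the squared coefficients of $(\rho/r)F$ sum to $\rho^2\int_{-\Delta}^{\Delta}\|\sum_j t^jf_j\|_2^2\,dt$. This lies between two multiples of $\|F\|^2$ that depend only on $N$ and $\Delta$. The amplitudes at $r=\rho$ are the harmonic coefficients of $f_0$.

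On a great circle, $f\in\Pi_L$ is a trigonometric polynomial of degree at most $L$. Bernstein's inequality and the addition theorem give
$$
\|\partial f\|_\infty\le L\|f\|_\infty,\qquad \|f\|_\infty\le\frac{L+1}{\sqrt{4\pi}}\|f\|_2, \tag{4}
$$
where $\partial$ is any unit tangential derivative.

To localize we use
$$
K_{d,\mu}(\theta)=\left[\frac{\sin(d+\frac12)\theta}{(2d+1)\sin\frac12\theta}\right]^\mu,\qquad
|K_{d,\mu}|\le\min\Big(1,\frac{\pi}{(2d+1)\theta}\Big)^{\mu}, \tag{5}
$$
a polynomial of degree $d\mu$ in $\cos\theta$. Write $K_M$ for the choice $\mu=2N+3$, $d=\lfloor M/\mu\rfloor$. It has degree at most $M$, and
$$
K_M(0)=1,\qquad |K_M(\theta)|\le C(1+M\theta)^{-2N-3},\qquad \oint K_M^2\,d\omega\le CM^{-2}. \tag{6}
$$

The angle between two vectors is denoted $\theta(\cdot,\cdot)$. We put $e(s)=\exp(2\pi is)$ and $\hat H(\xi)=\int H(x)e(-\xi\cdot x)\,dx$. The spectrum of a function is the support of its Fourier transform. Positive constants $c,C$ may depend on $N$, $T$, $\sigma$ and the weight profile, but never on $\rho$, $L$ or the position of the grid.

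## 3. Discretization

### 3.1 The discrete fit

Let the grid be $a+\mathbb Z^3$, with arbitrary offset $a$, and let $X$ be the set of its points with $|t|<T/2$. Let $W(t)$ be a Lipschitz function that is positive for $|t|<T/2$ and zero elsewhere. Misner's choice is $W=\min(1,T/2-|t|)$ on that interval. The bisquare and tricube weights of [4] also qualify. Put
$$
Q(F)=\sum_{x\in X}w_x|F(x)|^2,\qquad w_x=(\rho/r)^2\,W(t). \tag{7}
$$
The method minimizes $Q(F-r\Phi/\rho)$ over $F\in V_{N,L}$ and returns the coefficients of $f_0$. By Section 2, the smallest eigenvalue of $G$ is comparable to
$$
\gamma=\min_{0\ne F\in V_{N,L}}Q(F)/\|F\|^2 . \tag{8}
$$

**Theorem 1.** *Fix $N\ge0$, $T>1$ and $W$. The following hold for all sufficiently large $\rho$ and every offset $a$.*

*(a) If $L\le\pi\rho$, then $Q(F)\le C\|F\|^2$ on $V_{N,L}$. If $L\le c\sqrt\rho$, then $\gamma\ge c$.*

*(b) If $\tau>1$ and $0<\sigma<\sigma_*(\tau)$, then $\gamma\ge c$ for $L\le\sigma\pi\rho$.*

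*(c) If $\tau>1$ and $\sigma>\sigma_*(\tau)$, then $\gamma\le C\rho^{-1/2}$ for $L\ge\sigma\pi\rho$.*

*(d) If $\tau\le1$, then $\gamma\le C\sqrt\rho/L$ for $1\le L\le\rho$. If $\tau<1$, then $\gamma\le C\exp(-cL/\sqrt\rho)$ for all $L$.*

*(e) If $\tau\notin\{1,\sqrt2,\sqrt{8/3},\sqrt3\}$, the bounds in (c) and (d) also hold for the quotient $\sum_{x\in X}|F(x)|^2/(\rho^2\|f_0\|_2^2)$, for some $F\in V_{N,L}$ with $f_0\neq0$.*

The largest eigenvalue of $G$ is bounded below, as $F=1$ shows, so (c) and (d) make the condition number diverge. Part (e) shows that the loss is not a defect of least squares. It affects every procedure that reads only the points of $X$ and returns the correct amplitudes on $V_{N,L}$.

We will use two counting estimates. For any direction $\omega$, any $\alpha>0$ and $1\le M\le C\rho$,
$$
\#\{x\in X:\theta(x,\omega)\le\alpha\}\le C(1+\rho\alpha)^2,\qquad
\sum_{x\in X}\big(1+M\theta(x,\omega)\big)^{-3}\le C\rho^2/M^2. \tag{9}
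$$
The first follows by centering a unit cube at each point and comparing volumes. The second follows from the first by summing over dyadic rings.

### 3.2 Lattice points in a cylinder

For a unit vector $u$, let $P$ be the orthogonal projection onto $u^\perp$. The *density* of a set of real numbers will mean its upper uniform density. This is the limit, as $s\to\infty$, of the largest number of its points in an interval of length $s$, divided by $s$. Define
$$
D(\sigma)=1,\quad\sqrt2,\quad\sqrt{8/3},\quad\sqrt3 \tag{10}
$$
for $\sigma^2$ in $[0,\frac12)$, $[\frac12,\frac56)$, $[\frac56,\frac89)$, $[\frac89,1)$ respectively. Then $\sigma<\sigma_*(\tau)$ implies $D(\sigma)<\tau$.

**Lemma 1.** *Let $\sigma<1$, and consider the points $\xi$ of any translate of $\mathbb Z^3$ that satisfy $|P\xi|\le\sigma/2$. Their heights $u\cdot\xi$ are at least $\sqrt{1-\sigma^2}$ apart and have density at most $D(\sigma)$.*

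*Proof.* By cubic symmetry assume $u_1\ge u_2\ge u_3\ge0$. A difference $v\ne0$ of two of the points is an integer vector with $|Pv|\le\sigma$. Hence $(u\cdot v)^2\ge1-\sigma^2$, which is the separation.

Split $v=v^+-v^-$ into positive and negative parts. Since $|u\cdot v|\le\max(|v^+|,|v^-|)$, we have $|Pv|\ge\min(|v^+|,|v^-|)$. So one of the parts is zero. When the points are ordered by height, every step $v$ between consecutive points therefore has nonnegative entries.

Suppose that an integer vector $\beta$ satisfies $\beta\cdot v\ge1$ on all steps. Since $\beta\cdot\xi=(\beta\cdot u)(u\cdot\xi)+O(1)$ in the cylinder, the density is at most $\beta\cdot u$. We use this three times.

- The vector $\beta=(1,1,1)$ always qualifies. The density is at most $u_1+u_2+u_3\le\sqrt3$.
- If $\sigma^2<1/2$, then $\beta=(1,0,0)$ qualifies and the density is at most $1$. Indeed, $|Pe_2|^2$ and $|Pe_3|^2$ are at least $1/2$, and any longer $v$ with $v_1=0$ has $|Pv|^2\ge u_1^2|v|^2\ge2/3$.
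- If $u_3^2<1-\sigma^2$, no step is a multiple of $e_3$. Then $\beta=(1,1,0)$ qualifies and the density is at most $\sqrt2$.

It remains to treat $\sigma^2<8/9$ with $u_3^2\ge1-\sigma^2>1/9$. If $u^\perp$ contains no nonzero integer vector, the Kronecker–Weyl equidistribution theorem gives density $\pi\sigma^2/4<1$.

Otherwise let $b$ be a shortest such vector and put $h=1/|b|$. The lattice lies in planes normal to $b$, spaced $h$ apart, with area $1/h$ per point. These planes cut the cross section of the cylinder in $J$ chords, of lengths $c_j$ and at distances $y_j$ from the center. We have $c_j^2=\sigma^2-4y_j^2$ and $\sum y_j^2\ge h^2J(J^2-1)/12$. By Cauchy's inequality, $S=h\sum c_j$ satisfies
$$
S^2\le(hJ)^2\Big(\sigma^2+\frac{h^2}3-\frac{(hJ)^2}3\Big),\qquad\text{hence}\qquad
S\le\frac{\sqrt3}{2}\Big(\frac89+\frac{h^2}3\Big). \tag{11}
$$
If $u$ is not parallel to an integer vector, equidistribution within each plane gives density $S<1.06$.

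Now let $u=p/|p|$ with $p$ a primitive integer vector. In each plane the points lie on lines parallel to $u$. The lines are $1/(h|p|)$ apart, and each carries density $1/|p|$. A chord meets at most $c_jh|p|+1$ lines, so the density is at most $S+J/|p|$.

If $p_3=1$, then $u_3^2>1/9$ leaves two directions.

- For $p=(1,1,1)$ the projected lattice is triangular with side $\sqrt{2/3}$. Three of its points need a disc with $\sigma^2\ge8/9$. So the density is at most $2/\sqrt3$.
- For $p=(2,1,1)$ the condition $u_3^2\ge1-\sigma^2$ forces $\sigma^2\ge5/6$. The density is at most $u_1+u_2+u_3=\sqrt{8/3}$.

If $p_3\ge2$, then $|p|^2\ge17$ and $h^2\le1/2$. There are three cases.

- If $J\le2$, the density is at most $0.915+2/\sqrt{17}<\sqrt2$.
- If $J=3$, then $|b|\ge2/\sigma$, so $|b|^2\ge5$ and $S<0.828$. No $e_i-e_j$ is then normal to $p$, so the entries of $p$ are distinct and $|p|^2\ge29$. The density is at most $0.828+3/\sqrt{29}<\sqrt2$.
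- If $J\ge4$, again $S<0.828$. The planar lattice $\mathbb Z^3\cap u^\perp$ has cell area $|p|$, so Hermite's inequality gives $|p|\ge\frac{\sqrt3}2|b|^2$. With $|b|\ge(J-1)/\sigma$ this yields $|p|>0.97(J-1)^2$. Thus $J/|p|<0.46$, and the density is below $\sqrt2$. ∎

The bound is attained. In each row of Table 1, the $q$ integer points $v_i$ project along $p$ to distinct points of a disc of diameter $\sigma_0$. The projections form a point, a segment, a rectangle with squared sides $1/3$ and $1/2$, and an equilateral triangle with squared side $2/3$.

| $p$ | points $v_i$ | $\sigma_0^2$ | $q/\lvert p\rvert$ |
|---|---|---|---|
| $(1,0,0)$ | $0$ | $0$ | $1$ |
| $(1,1,0)$ | $0,\ e_1$ | $1/2$ | $\sqrt2$ |
| $(2,1,1)$ | $0,\ e_1,\ e_1+e_2,\ 2e_1+e_2$ | $5/6$ | $\sqrt{8/3}$ |
| $(1,1,1)$ | $0,\ e_1,\ e_1+e_2$ | $8/9$ | $\sqrt3$ |

*Table 1. The extremal cylinders.*

### 3.3 The flat shell

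We need Kahane's interpolation theorem [7] (see also [8, Theorem 2(ii)]). It states that if a uniformly separated set $\Lambda\subset\mathbb R$ has density less than $\delta$, then every square summable sequence on $\Lambda$ is the restriction of an $L^2$ function with spectrum in $[-\delta/2,\delta/2]$.

**Lemma 2.** *Let $\sigma<1$ and $T>(N+1)D(\sigma)$. Write $x=y+zu$ with $y\in u^\perp$, and let $U(x)=\sum_{j\le N}z^jg_j(y)$, where the $g_j$ are bounded and continuous with spectra in the disc $|\xi|\le\sigma/2$. If $U$ vanishes at all points of $a+\mathbb Z^3$ with $|z|<T/2$, then $U=0$.*

*Proof.* Multiply $U$ by a nonzero Schwartz function of $y$ with small spectrum. This function is analytic, so it suffices to show that the product vanishes. The multiplication increases $\sigma$ slightly, which does not change $D(\sigma)$. We may therefore assume that the $\hat g_j$ are smooth.

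For $\varphi\in C_c^\infty(-T/2,T/2)$, the Schwartz function $\varphi(z)U(x)$ vanishes on the whole grid. Poisson summation gives, for every $\eta\in\mathbb R^3$,
$$
\sum_{v\in\mathbb Z^3}e(v\cdot a)\sum_{j=0}^N\Big(\frac i{2\pi}\Big)^j\,\hat g_j\big(P(\eta+v)\big)\,\hat\varphi^{(j)}\big(u\cdot(\eta+v)\big)=0. \tag{12}
$$
Fix $\eta\in u^\perp$ with $|\eta|\le\sigma/2$. Only points $\eta+v$ in the cylinder of Lemma 1 contribute. Their heights form a separated set $\Lambda$, and only $v=0$ has height $0$.

Choose $\delta$ with $D(\sigma)<\delta<T/(N+1)$. Kahane's theorem supplies a bounded function $\Theta$, with spectrum in $[-\delta/2,\delta/2]$, that equals $1$ at $0$ and vanishes on the rest of $\Lambda$. Let $\chi$ be a Schwartz function with $\chi(0)=1$ and sufficiently small spectrum. For $n=0,\dots,N$,
$$
\hat\varphi(\lambda)=\lambda^n\,\Theta(\lambda)^{N+1}\chi(\lambda)
$$
defines an admissible $\varphi$. Its derivatives through order $N$ vanish on $\Lambda\setminus\{0\}$, so only $v=0$ survives in (12). The resulting $N+1$ equations for the $\hat g_j(\eta)$ are triangular with nonzero diagonal. Hence every $\hat g_j(\eta)=0$. ∎

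### 3.4 Stability

**Proof of Theorem 1(a).** Let $f\in\Pi_L$ with $L\le\pi\rho$, and put $M=\lceil\rho\rceil$. The second inequality of (4), applied to $fK_M(\theta(x,\cdot))$, gives
$$
|f(x/|x|)|^2\le C\rho^2\oint|f(\omega)|^2K_M(\theta(x,\omega))^2\,d\omega .
$$
Summing over $X$ and using (6) and (9), we obtain $Q(F)\le C\|F\|^2$.

For the lower bound we use Poisson summation, a standard tool for sums over narrow bands (compare [9]). Fix a nonzero $\psi\ge0$ in $C_c^\infty(-T/2,T/2)$ and put $H=\psi(t)|F|^2$. Then
$$
CQ(F)\ge\sum_{x\in X}H(x)=\sum_{v\in\mathbb Z^3}e(v\cdot a)\hat H(v),\qquad \hat H(0)\ge c\|F\|^2 .
$$
Let $v\ne0$, and consider a term $\psi(t)t^{j+j'}f_j\bar f_{j'}$ of $H$. Integrating $f_j\bar f_{j'}$ over the azimuth about $v$ leaves a polynomial $g$ of degree at most $2L$ in $s=\omega\cdot v/|v|$. On $[-1,1]$, (4) and Markov's inequality give
$$
|g^{(n)}|\le C(4L^2)^n(L+1)^2\rho^{-2}\|F\|^2 .
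$$
The polar integral is the finite sum
$$
\int_{-1}^1g(s)\,e(-r|v|s)\,ds=-\sum_{n\ge0}\frac{\big[g^{(n)}(s)\,e(-r|v|s)\big]_{-1}^{1}}{(2\pi i\,r|v|)^{n+1}} .
$$
Three integrations by parts bound the remaining radial integrals:
$$
\Big|\int\psi(t)\,t^{j+j'}r^{1-n}e(\pm r|v|)\,dr\Big|\le C(1+n)^3\rho\,(2/\rho)^n|v|^{-3}.
$$
Consequently
$$
|\hat H(v)|\le C\frac{(L+1)^2}{\rho\,|v|^4}\|F\|^2\sum_{n\ge0}(1+n)^3\Big(\frac{4L^2}{\pi\rho}\Big)^n . \tag{13}
$$
The series is bounded when $L^2\le\rho/2$, and $\sum_{v\neq0}|v|^{-4}$ converges. So $\hat H(0)$ dominates when $(L+1)^2/\rho$ is small enough. ∎

**Lemma 3.** *If $\sigma<1$ and $T>(N+1)D(\sigma)$, then for all large $\rho$, all $a$, and all $F\in V_{N,L}$ with $L\le\sigma\pi\rho$,*
$$
\max_j\|f_j\|_\infty\le C\max_{x\in X}|F(x)| . \tag{14}
$$

*Proof.* Otherwise there is a sequence of radii $\rho_\nu\to\infty$, offsets $a_\nu$ and functions $F_\nu$ with $\max_j\|f_{j,\nu}\|_\infty=1$ and $\max_X|F_\nu|\to0$. Let the first maximum be attained at $u_\nu$. Pass to a subsequence on which $u_\nu\to u$ and $a_\nu-\rho_\nu u_\nu\to a$ modulo $\mathbb Z^3$.

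Put
$$
g_{j,\nu}(x)=f_{j,\nu}\Big(\frac{\rho_\nu u_\nu+x}{|\rho_\nu u_\nu+x|}\Big).
$$
By (4) these functions are uniformly Lipschitz on bounded sets. Along a further subsequence they converge locally uniformly to functions $g_j$, with $|g_j|\le1$ and $\max_j|g_j(0)|=1$. Each $g_{j,\nu}$ is constant on rays whose directions tend to $u$, so $g_j$ depends only on $y=Px$.

Take a line in $u^\perp$, with arc length $s$. Its translate by $\rho_\nu u_\nu$ projects radially into a great circle, with arc length $s/\rho_\nu+o(1/\rho_\nu)$ for bounded $s$. On this line, therefore, $g_j$ is a bounded, locally uniform limit of trigonometric polynomials with frequencies at most $L/(2\pi\rho_\nu)\le\sigma/2$. This holds for all lines. So the spectrum of $g_j$ lies in every centered strip of width $\sigma$, and hence in the disc $|\xi|\le\sigma/2$.

Since $|\rho_\nu u_\nu+x|-\rho_\nu\to u\cdot x=z$, the functions $F_\nu(\rho_\nu u_\nu+x)$ converge locally uniformly to $U=\sum z^jg_j(y)$. Every point of $a+\mathbb Z^3$ with $|z|<T/2$ is a limit of translated points of $X$, so $U$ vanishes there. Lemma 2 gives $U=0$, contradicting $\max_j|g_j(0)|=1$. ∎

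**Proof of Theorem 1(b).** We pass from the maximum norm to the mean square by a known device, multiplication by a localized kernel (compare [10]). Choose $\sigma_1\in(\sigma,\sigma_*)$ and $T_1<T$ with $T_1>(N+1)D(\sigma_1)$. Put $M=\lfloor(\sigma_1-\sigma)\pi\rho\rfloor$.

For each $\omega$, apply Lemma 3 with $\sigma_1$ and $T_1$ to the function $F\,K_M(\theta(\cdot,\omega))$. The weights are bounded below on the thinner shell, so
$$
|f_j(\omega)|^2\le C\sum_{x\in X}w_x|F(x)|^2K_M(\theta(x,\omega))^2 .
$$
Integrating over $\omega$ and using (6) gives $\rho^2\|f_j\|_2^2\le CQ(F)$. ∎

### 3.5 Instability

We first build a flat function that the grid does not see, and then transplant it to the sphere. Together these steps prove Theorem 1(c)–(e).

**The flat function.** For $\tau\le\sqrt3$, take the first row of Table 1 with $\tau\le q/|p|$. Its diameter $\sigma_0$ is $0$ if $\tau\le1$, and is $\sigma_*(\tau)$ otherwise. Put $u=p/|p|$, and let $\eta\in u^\perp$ be the center of the disc containing the $Pv_i$. The vectors $\xi_i=Pv_i-\eta$ are distinct and satisfy $|\xi_i|\le\sigma_0/2$. Consider
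$$
U(x)=\sum_{i=1}^qA_i(z)\,e(\xi_i\cdot x),\qquad z=u\cdot x, \tag{15}
$$
where the $A_i$ are polynomials of degree at most $N$.

At points $x\in\mathbb Z^3$ we have $z\in|p|^{-1}\mathbb Z$ and
$$
U(x)=e(-\eta\cdot x)\sum_iA_i(z)\,e\big(-(u\cdot v_i)z\big).
$$
So one linear equation makes $U$ vanish at all lattice points of one lattice plane. The interval $0<z<Z$, where $Z=(N+1)q/|p|$, contains $(N+1)q-1$ such planes. There are $(N+1)q$ unknown coefficients. Hence some $U\ne0$ vanishes on all these planes.

Since $T\le Z$, we can fix $z_0\in[T/2,Z-T/2]$, and then
$$
U(x)=0\qquad\text{for }x\in\mathbb Z^3,\quad |z-z_0|<T/2 .
$$
If $T<Z$, we take $z_0$ in the interior of that interval, with some $A_i(z_0)\ne0$. Then $U$ does not vanish identically on the plane $z=z_0$.

For $\tau>\sqrt3$ take instead $u=e_3$, $U=\sin\pi x_1$ and $z_0=0$. This has the form (15) with $\sigma_0=1$, and it has both of the properties just stated.

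**Transplanting.** As $\omega_0$ moves through an angle $C\rho^{-1/2}$ from $u$, the height $\rho\,u\cdot\omega_0$ sweeps an interval of length at least $1$. For every large $\rho$ and every $a$ we can therefore find a direction $\omega_0$ and a grid point $x_*$ with
$$
\theta(\omega_0,u)\le C\rho^{-1/2},\qquad u\cdot(\rho\omega_0-x_*)=z_0,\qquad|\rho\omega_0-x_*|\le C .
$$
This is why no radius escapes the instability. From now on write $z=u\cdot(x-x_*)$, $\theta=\theta(\omega,\omega_0)$ and $s=\sqrt\rho\,\theta$. Throughout the shell,
$$
|z-z_0-t|=\big|t(u\cdot\omega-1)+\rho\,u\cdot(\omega-\omega_0)\big|\le C(s+s^2+\rho^{-1}). \tag{16}
$$
In particular $|A_i(z)|\le C(1+s)^{2N}$.

Fix a small $\epsilon>0$ and put $L'=\lceil(\sigma_0+\epsilon)\pi\rho\rceil$. There are $E_i\in\Pi_{L'}$ that differ from $e(\rho\,\xi_i\cdot\omega)$ by at most $C\exp(-c\rho)$. Indeed, Bernstein's ellipse estimate bounds the error in approximating $\exp(i\kappa y)$ on $[-1,1]$, by a polynomial of degree $L'$, by $C_b\exp(|\kappa|\sinh b-bL')$. Here $|\kappa|\le\pi\sigma_0\rho$, and we take $b>0$ small. When $\sigma_0=0$ we simply use $E_1=1$ and $L'=0$.

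For $\sqrt\rho\le M\le\rho$ define
$$
F(x)=K_M(\theta)\sum_iA_i(z)\,e(-\xi_i\cdot x_*)\,E_i(\omega). \tag{17}
$$
Since $z$ has degree one in $t$ and in $\omega$, this function belongs to $V_{N,L'+M+N}$. Because $\xi_i\perp u$, we have $|t\,\xi_i\cdot\omega|\le C(1+s)\rho^{-1/2}$. Hence throughout the shell
$$
|F(x)-K_M(\theta)U(x-x_*)|\le C|K_M(\theta)|(1+s)^{2N+1}\rho^{-1/2}. \tag{18}
$$

At a point $x\in X$, either $U(x-x_*)=0$ or $|z-z_0|\ge T/2$. In the second case, (16) and the Lipschitz property of $W$ give $w_x\le C(s+s^2+\rho^{-1})$. In both cases
$$
w_x|F(x)|^2\le CK_M^2\,(1+s)^{4N+2}(s+\rho^{-1})\le C\frac{\sqrt\rho}M(1+M\theta)^{-3},
$$
where we used (6) and $s=(\sqrt\rho/M)M\theta\le M\theta$. By (9),
$$
Q(F)\le C\frac{\sqrt\rho}{M}\cdot\frac{\rho^2}{M^2}. \tag{19}
$$

Next we bound $F$ from below. By (4), $K_M\ge1/2$ on a ball of small fixed radius about $\rho\omega_0$. The function $U$ is analytic and nonzero, and $\rho\omega_0-x_*$ stays bounded. By compactness, $|U(x-x_*)|\ge c$ somewhere in that ball. Then (18) shows that $\|f_j\|_\infty\ge c$ for some $j$. If $L'\le CM$, (4) gives $\|F\|^2\ge c\rho^2/M^2$, and so
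$$
Q(F)/\|F\|^2\le C\sqrt\rho/M . \tag{20}
$$

For (c), take $M=\lfloor\epsilon\rho\rfloor$, with $\epsilon$ so small that $L'+M+N\le\sigma\pi\rho$. For the first bound in (d), take $L'=0$ and $M=L-N$ when $L\ge2\sqrt\rho$. For smaller $L$ that bound follows from (a).

**The exponential bound.** Let $\tau<1$, so that $U=A_1(z)$, $A_1(z_0)\ne0$, and $[z_0-T/2,z_0+T/2]\subset(0,Z)$. By (16) there is $s_0>0$ such that $A_1(z)=0$ at every $x\in X$ with $s\le s_0$. Take
$$
F=K_{d,\mu}(\theta)A_1(z),\qquad d=\lceil\pi\sqrt\rho/s_0\rceil,\qquad\mu=\lfloor(L-N)/d\rfloor .
$$
We may assume $\mu\ge2N+2$, since otherwise $L\le C\sqrt\rho$ and the function $F=1$ suffices. By (5), $|K_{d,\mu}|\le(s_0/2s)^\mu$. Hence $|F|^2\le C4^{-\mu}s^{-4}$ for $s>s_0$, and (9) gives $\sum_X|F|^2\le C\rho\,4^{-\mu}$.

On the other hand $f_0(\omega_0)=A_1(z_0)$, so $\rho^2\|f_0\|_2^2\ge c\rho^2/L^2$ by (4). The quotient is at most
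$$
C(L^2/\rho)\,4^{-\mu}\le C\exp(-cL/\sqrt\rho).
$$
This completes (d), and it proves (e) for $\tau<1$.

**The amplitudes.** In the remaining cases of (e), increase $T$ slightly, keeping $\tau$ in the interior of its range in (2). Carry out the construction for the thicker shell, whose weights are bounded below on the original $X$. Then (19) bounds $\sum_X|F|^2$.

Now $U$ is not identically zero on the plane $z=z_0$, so the point where $|U|\ge c$ can be chosen in that plane. This point lies within $C\rho^{-1/2}$ of the sphere $r=\rho$. By (18), $\|f_0\|_\infty\ge c$, and (4) gives $\rho^2\|f_0\|_2^2\ge c\rho^2/M^2$. This proves (e). ∎

### 3.6 Accuracy

We restore the units, keeping $R$ and $\Delta/k$ fixed as $k\to0$, so that $t=(r-R)/k$. Constants may now depend on $R$. Put $\Psi=r\Phi/R$ and $\psi_j(\omega)=\partial_r^j\Psi(R\omega)/j!$. Let $\mathcal E_L(\psi)$ be the uniform distance from $\psi$ to $\Pi_L$.

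**Theorem 2.** *Let $L$ lie in a range where Theorem 1 gives $\gamma\ge c$. Suppose that $\Phi$ is $C^{N+1}$ near the sphere and that the grid values have errors at most $\varepsilon$. Then the fitted function satisfies, for $0\le j\le N$,*
$$
\|f_j-k^j\psi_j\|_2\le C\Big(k^{N+1}\|\Phi\|_{C^{N+1}}+\sum_{n=0}^Nk^n\mathcal E_L(\psi_n)+\varepsilon\Big). \tag{21}
$$
*In particular, the computed amplitudes $B_{lm}$ satisfy*
$$
\Big(\sum_{l\le L}\sum_m|B_{lm}-\Phi_{lm}(R)|^2\Big)^{1/2}=O(k^{N+1}+\varepsilon)
$$
*in each of the following cases:*

*(i) $\tau>1$, $L=\lfloor\sigma\pi R/k\rfloor$ with $0<\sigma<\sigma_*(\tau)$, and $\Phi\in C^{N+1}$;*

*(ii) $\tau$ arbitrary, $L=\lfloor c\sqrt{R/k}\rfloor$ with $c$ as in Theorem 1(a), and $\Phi\in C^{2N+2}$.*

*Proof.* Let $\delta$ denote the bracket in (21). Let $\pi_n\in\Pi_L$ be a best uniform approximation to $\psi_n$, and put $F_*=\sum t^nk^n\pi_n$. By Taylor's theorem, the rescaled data differ from $F_*$ by at most $C\delta$ on $X$.

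The function $F-F_*$ is the $Q$-orthogonal projection of this difference onto $V_{N,L}$. Therefore
$$
c\|F-F_*\|^2\le Q(F-F_*)\le C\rho^2\delta^2,
$$
which gives (21).

Jackson's theorem on the sphere [11] states that $\mathcal E_L(\psi)\le C_\nu L^{-\nu}\|\psi\|_{C^\nu}$ for integers $\nu\ge1$. Use $\nu=N+1-n$ in case (i) and $\nu=2N+2-n$ in case (ii). Each term $k^n\mathcal E_L(\psi_n)$ is then $O(k^{N+1})$. Parseval's identity finishes the proof. ∎

The bound includes the contamination from all harmonics above $L$. Its cases $j\ge1$ control the radial derivatives needed for matching. Thus, once $L$ grows with the resolution, high order requires no change in the weights, in contrast to the expectation in [3].

The order in case (i) is optimal for $C^{N+1}$ data, whatever algorithm is used. The function $k^{N+1}\sin^2\pi(x_1/k-a_1)$ is bounded in $C^{N+1}$ and vanishes on the grid, yet its mean over the sphere is asymptotic to $k^{N+1}/2$. We do not address the additional order that the continuum expansions of [3, 4] predict for even $N$ and smoother data.

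## 4. Example

Consider the shell $\Delta=3k/4$ of [2, 3], for which $T=5/2$.

- With $N=0$ we have $\tau=5/2$, and any fraction of the Nyquist degree is resolved.
- With $N=1$ we have $\tau=5/4$, and the limit is $\pi R/(\sqrt2\,k)$.
- With the recommended $N=2$ we have $\tau=5/6$. The limit is then of order $\sqrt{R/k}$, and beyond it the amplification of errors grows exponentially in $L/\sqrt{R/k}$.

In the last case there are places near each axis where the shell meets only two grid planes. A quadratic can vanish on both. In the test problem of [2], for instance, the shell $0.75<r<1.25$ meets only the planes $z=0.9$ and $z=1.1$ at the north pole. That test used $l\le2$, so its good results are consistent with Theorem 1.

A small change removes the defect. Raising $\Delta$ from $0.75k$ to $1.05k$ adds about 24% to the number of points. It raises the number of stably resolved amplitudes from order $R/k$ to order $(R/k)^2$. With $\Delta=2.1k$, the quadratic fit resolves any fraction of the Nyquist degree. Table 2 lists the thresholds $\Delta/k>\frac12[(N+1)D-1]$, where $D$ runs through the values (10).

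| limit of $Lk/R$ | $N=0$ | $N=2$ | $N=3$ |
|---|---|---|---|
| $\pi\sqrt{1/2}\approx2.221$ | 0 | 1 | 1.5 |
| $\pi\sqrt{5/6}\approx2.868$ | 0.207 | 1.621 | 2.328 |
| $\pi\sqrt{8/9}\approx2.962$ | 0.316 | 1.949 | 2.766 |
| $\pi\approx3.142$ | 0.366 | 2.098 | 2.964 |

*Table 2. The value, rounded, that $\Delta/k$ must exceed to reach a given resolution.*

In the stable range, conjugate gradients solve the normal equations at a rate independent of $k$, so $G^{-1}$ need not be formed.

These results are asymptotic in $R/k$. Lemma 3 uses compactness and gives no numerical value for the constant in Theorem 1(b), or for the radius at which that bound begins to hold. The borderline case $\sigma=\sigma_*$ is not decided.
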